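\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mdim}{M.dim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hyp}{hyp}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb S^1}

\title{Dimensions of measures on quasicircles, two-sided harmonic measure and the Feynman-Kac formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the dimension of a measure on a quasicircle and the dimensions of its two conformal preimages obey a universal inequality of Cauchy-Schwarz type. We also find all exponents for which the circle maximizes the mixed moments of the two harmonic measures of a smooth curve. The same positivity argument bounds the integral means of a conformal mapping by a Feynman-Kac exponent of its dilatation, for every Beltrami coefficient. A converse estimate identifies the quantity which governs the dimension of quasicircles with dilatation supported on an arbitrary garden.
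\end{abstract}

\section{Introduction}

Let $\Gamma$ be a Jordan curve with complementary domains $\Omega_+ \ni 0$ and $\Omega_- \ni \infty$. Let $\phi_+$ and $\phi_-$ map these domains conformally onto the interior and the exterior of the unit circle, fixing $0$ and $\infty$. We write $\omega_\pm$ for the harmonic measures seen from these two points. A finite measure $\nu$ on $\Gamma$ has three dimensions,
$$
d = \dim \nu, \qquad d_+ = \dim (\phi_+)_*\nu, \qquad d_- = \dim (\phi_-)_*\nu,
$$
where the dimension of a measure is the infimum of the Hausdorff dimensions of sets of positive mass. The numbers $d_\pm$ only involve the conformal welding, while the supremum of $d$ over all $\nu$ is the Hausdorff dimension of the curve.

Several central results of the subject are relations between these numbers. Makarov's theorem \cite{makarov} says that $d = 1$ for $\nu = \omega_+$. Beurling's estimate (see \cite{BCGJ}) corresponds to $d_+ + d_- \le 2d$. Smirnov's bound $1+k^2$ for the dimension of a $k$-quasicircle \cite{smirnov} has a companion bound $1-k^2$ for quasisymmetric maps of the circle \cite{PS}, which suggests that a curve can gain dimension only if dimension is lost on both of its sides. Our first main theorem confirms this, without reference to the size of the distortion:

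\begin{theorem}
\label{thm:dim}
Suppose $\nu$ is a measure on a quasicircle with $d_\pm > 0$. Then,
\begin{equation}
\label{eq:dim}
\biggl ( \frac{1-d}{1+d} \biggr )^2 \le \frac{1-d_+}{1+d_+} \cdot \frac{1-d_-}{1+d_-}.
\end{equation}
If $d \ge 1$, the same is true on an arbitrary Jordan curve.
\end{theorem}

For $d_+ = 1$, one recovers $d = 1$. For $d<1$, the inequality (\ref{eq:dim}) implies $d_+ + d_- \le 2d$, by the convexity of $\operatorname{artanh}$. For $d > 1$, it gives a bound in the direction opposite to Beurling's, $d \le 1/\min(d_+, d_-)$. In multifractal terms:

\begin{corollary}
\label{cor:sqrt}
On a quasicircle, the set of points where both $\omega_+$ and $\omega_-$ have upper local dimension at most $\alpha \ge 1$ has Hausdorff dimension at most $\sqrt\alpha$.
\end{corollary}

\subsection{Mixed moments of harmonic measure}

For smooth curves, our method gives an inequality in which both the constant and the range of exponents are optimal. Let $d\sigma = |d\zeta|/(2\pi|\zeta|)$ be the logarithmic length on $\Gamma$ and $h_\pm = d\omega_\pm/d\sigma$.

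\begin{theorem}
\label{thm:moments}
Let $q_+, q_- \ge 0$. The inequality
\begin{equation}
\label{eq:moments}
\int_\Gamma h_+^{\,q_+} \, h_-^{\,q_-} \, d\sigma \le 1
\end{equation}
holds for all smooth Jordan curves which separate $0$ from $\infty$ if and only if
$$
|\sqrt{q_+} - \sqrt{q_-}| \, \le \, 1 \, \le \, \sqrt{q_+} + \sqrt{q_-}.
$$
\end{theorem}

Circles centered at the origin give equality. H\"older's inequality only covers the segment $q_+ + q_- = 1$. On the diagonal, it gives the exponent $1/2$, whereas the critical exponent is $1/4$.

\subsection{Integral means and the Feynman-Kac formula}

For a Beltrami coefficient $\mu$ on the unit disk with $k = \|\mu\|_\infty < 1$, let $F = F^\mu$ be the principal solution of the Beltrami equation. It is conformal outside the disk and $F(z) = z + \mathcal O(1/z)$. We write $K = \frac{1+k}{1-k}$, $T = \log \frac{1}{R-1}$ and $m$ for the normalized length on a circle. The {\em integral means spectrum} of $F$ is
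$$
\beta_F(p) = \limsup_{R \to 1^+} \frac 1T \log \int_{|z|=R} |F'(z)^p| \, dm, \qquad p \in \C.
$$
By \cite[Corollary 10.18]{Pomm}, the Minkowski dimension of $F(\T)$ is the solution of $\beta_F(p) = p-1$.

In \cite{sparse}, O.~Ivrii estimated $\beta_F$ for small $k$ when $\mu$ is supported on well-separated horoballs. He was guided by an analogy with the equation $\partial_t u = \Delta_{\hyp} u + Vu$, where $V \ge 0$ is a bounded potential on the disk. By the Feynman-Kac formula, its solutions grow at the rate
$$
\beta(V) = \limsup_{t \to \infty} \frac 1t \log \mathbb E_0 \exp \int_0^t V(B_s) \, ds.
$$
Here, the metric has curvature $-1$ and $B_s$ is the Brownian motion with generator $\Delta_{\hyp}$, which escapes at unit speed. We turn this analogy into an inequality. Set
$$
A_V(z) = \frac 1\pi \int_\D \frac{V(w)}{|z-w|^2} \, dA(w), \qquad
\gamma(V) = \limsup_{R \to 1^+} \frac 1T \log \int_{|z|=R} e^{A_V} dm.
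$$
As we will see, $\gamma(V)$ is the growth rate obtained by averaging the Feynman-Kac functional over the paths with a given exit point before exponentiating it.

\begin{theorem}
\label{thm:FK}
For any $\mu$ with $k < 1$, any $p \in \C$ and any $R > 1$,
\begin{align}
\label{eq:FK1}
\int_{|z|=R} |F'(z)^p| \, e^{-A_V(z)} dm & \le 1, & V &= \frac{|p|^2}{2} \cdot \frac{|\mu|^2}{1-|\mu|^2}, \\
\label{eq:FK2}
\int_{|z|=R} |F'(z)^p| \, e^{-A_V(z)} dm & \le e^{2k|p|}, & V &= \frac{|p|^2}{4} \cdot K^2 |\mu|^2.
\end{align}
For either potential and any $0 < \theta < 1$,
\begin{equation}
\label{eq:FK3}
\beta_F(p) \, \le \, \theta \cdot \gamma \biggl ( \frac{V}{\theta(1-\theta)} \biggr ) \, \le \, \theta \cdot \beta \biggl ( \frac{V}{\theta(1-\theta)} \biggr ).
\end{equation}
\end{theorem}

Thus, every upper bound for the parabolic problem yields one for conformal mappings. The constant $1/4$ in (\ref{eq:FK2}) cannot be lowered, see Appendix \ref{sec:sharp}. There is also a converse. By a {\em garden}, we mean any union of hyperbolic disks of radius 1. No separation is required.

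\begin{theorem}
\label{thm:gardens}
There is an absolute constant $c > 0$ such that for any garden $\mathcal G$ and any $0 < k < 1$,
$$
\gamma \bigl ( ck^2 \chi_{\mathcal G} \bigr ) \, \le \, \sup_{|\mu| \le k\chi_{\mathcal G}} \Mdim F^\mu(\T) - 1 \, \le \, \frac 12 \cdot \gamma \biggl ( \frac{8k^2}{1-k^2} \, \chi_{\mathcal G} \biggr ).
$$
\end{theorem}

\subsection{Earlier work and remarks}

Following the proof of Brennan's conjecture \cite{openai}, Binder, Ivrii, Prause and Smirnov \cite{BIPS} showed that the universal spectrum of bounded univalent functions is at most $t^2/4$ on $[-2,2]$. In terms of dimensions, this corresponds to $(1-d)^2 \le 1-d_+$. This estimate sees only one side of the curve, and it is better than (\ref{eq:dim}) when $d_-$ is small. However, for $d_\pm = 1-\varepsilon$, it gives $d \le 1 + \sqrt\varepsilon$, while (\ref{eq:dim}) gives $d \le 1 + \varepsilon + \mathcal O(\varepsilon^2)$. Likewise, Corollary \ref{cor:sqrt} improves on the one-sided bound $2 - 1/\alpha$, see \cite{BBJS}, for $1 < \alpha < (3+\sqrt 5)/2$.

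The expectation that the three dimensions obey a Cauchy-Schwarz inequality is not new. As far as we know, it is due to I.~Prause, in the circle of ideas of \cite{PS}, and takes the form $(1-d)^2 \le (1-d_+)(1-d_-)$. This agrees with (\ref{eq:dim}) to leading order when the dimensions are all close to 1 or all close to 0. It is stronger in between, and we do not prove it.

Area inequalities for non-overlapping domains go back to Nehari \cite{nehari} and Lebedev \cite{lebedev}. Exponentiating them is the method of Lebedev-Milin and FitzGerald, see \cite[Chapter 5]{duren}. Our proofs rest on the following observation. On the curve itself, the imaginary part of a suitable Gram matrix is determined by the cyclic order of the points. After exponentiation, the off-diagonal entries become purely imaginary, and one can apply Bessel's inequality.

The square function $A_{|\mu|^2}$ appears in the rectifiability criteria of Astala and Zinsmeister \cite{AZ} and Dyn'kin \cite{dynkin}, and exponential estimates in terms of square functions originate in \cite{CWW}. The point of Theorem \ref{thm:FK} is that the constants are explicit, and that (\ref{eq:FK1}) does not involve $\|\mu\|_\infty$. To pass from (\ref{eq:FK1}) to (\ref{eq:FK2}), we use an entropy argument of Hedenmalm \cite{tail}. The example in the appendix is a variant of the lacunary construction from \cite{AIPP}.

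\subsection{Invariant measures}

Suppose $\Gamma$ is the limit set of a cocompact quasi-Fuchsian group and $\nu$ is an ergodic measure for the Bowen-Series map, with entropy $h > 0$. If $\chi$ is its Lyapunov exponent and $\chi_\pm$ are the exponents for the two Fuchsian uniformizations, then $d = h/\chi$ and $d_\pm = h/\chi_\pm$. In this case, (\ref{eq:dim}) becomes
$$
\frac 2\chi - \frac 1{\chi_+} - \frac 1{\chi_-} \, \ge \, h^2 \cdot \frac{\chi_+ + \chi_- - 2\chi}{\chi^2 \chi_+ \chi_-}.
$$
This is Bers' inequality with an additional entropy term.

\section{Background on positive kernels}

For a kernel $G(\zeta, \eta)$, we write $G^t(\zeta,\eta) = G(\eta,\zeta)$ and $G^* = \overline{G^t}$. The notation $G \succeq 0$ means that $G$ is positive semi-definite. In this case, $\overline G \succeq 0$, and by Schur's product theorem, the entrywise exponential satisfies $e^G \succeq 1$. A {\em coboundary} is a kernel of the form $\psi(\zeta) - \psi(\eta)$ with $\psi$ real.

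\begin{lemma}
\label{lem:discrete}
Suppose $(G_{jl}) \succeq 0$ is a finite matrix with $\im G_{jl} = \pm \pi/2 + \psi_j - \psi_l$ for $j \ne l$, where $\psi_j \in \mathbb R$. Then, $\sum_j e^{-G_{jj}} \le 2$.
\end{lemma}

\begin{proof}
Set $v_j = e^{-i\psi_j}$ and $N_{jl} = v_j \overline{v_l} \, e^{G_{jl}}$. Then, $N \succeq (v_j \overline{v_l})$ and $\overline N \succeq 0$. As the off-diagonal entries of $N$ are purely imaginary, $N + \overline N$ is diagonal, so that
$$
2 \sum e^{G_{jj}} |x_j|^2 \ge \Bigl | \sum v_j x_j \Bigr |^2
$$
for any complex numbers $x_j$. Take $x_j = \overline{v_j} \, e^{-G_{jj}}$.
\end{proof}

In the continuous version, the factor 2 can be removed. Below, $L(\zeta,\eta) = -\log(1 - \zeta \overline\eta)$.

\begin{lemma}
\label{lem:continuous}
Suppose $H$ is a continuous Hermitian kernel on $\T \times \T$ whose imaginary part is a coboundary. If $L + H \succeq 0$ as a form on smooth functions, then
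$$
\int_{\T} e^{-H(\zeta,\zeta)} dm \le 1.
$$
\end{lemma}

\begin{proof}
Write $\im H = \psi(\zeta) - \psi(\eta)$. Let $H_r$ and $\psi_r$ be obtained by convolving with the Poisson kernel of radius $r<1$ in each variable. Then, $-\log(1 - r^2\zeta\overline\eta) + H_r \succeq 0$. Exponentiating, we get
$$
N(\zeta,\eta) := \frac{e^{\re H_r(\zeta,\eta)}}{1 - r^2 \zeta \overline\eta} \succeq v(\zeta) \overline{v(\eta)}, \qquad v = e^{-i\psi_r}.
$$
Adding the positive kernel $r^2 \overline\zeta \eta \cdot \overline{N(\zeta,\eta)}$ gives
$$
e^{\re H_r(\zeta,\eta)} \cdot \frac{1-r^4}{|1 - r^2\zeta\overline\eta|^2} \succeq v(\zeta) \overline{v(\eta)}.
$$
We test this on the function $\overline{v(\zeta)} \, e^{-H(\zeta,\zeta)}$. If $I$ is the integral in the statement, the right side gives $I^2$. Since the Poisson kernel is an approximate identity, the left side tends to $I$ as $r \to 1$. Hence, $I \le 1$.
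\end{proof}

\subsection{Two lemmas on entropy}

In this subsection, $\nu = \rho \, m$ ranges over probability measures on a circle with smooth positive densities, and $\Ent \nu = \int \rho \log \rho \, dm$. For a continuous real function $u$, the Gibbs variational principle states that
\begin{equation}
\label{eq:gibbs}
\log \int e^u dm = \sup_\nu \biggl \{ \int u \, d\nu - \Ent \nu \biggr \}.
\end{equation}

\begin{lemma}
\label{lem:duality}
Let $g$ and $A \ge 0$ be continuous functions on the circle and $c \ge 0$. Then, $\int |e^{pg}| \, e^{-|p|^2 A/4} dm \le e^{c|p|}$ for all $p \in \C$ if and only if
$$
\biggl | \int g \, d\nu \biggr | \le \biggl ( \Ent \nu \cdot \int A \, d\nu \biggr )^{1/2} + c \qquad \text{for all } \nu.
$$
\end{lemma}

\begin{proof}
Apply (\ref{eq:gibbs}) to $u = \re(pg) - |p|^2A/4 - c|p|$ and maximize over $p$ with $\nu$ fixed.
\end{proof}

\begin{lemma}
\label{lem:fisher}
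For $\nu$ on the unit circle, let $P$ be its Poisson extension and $\mathcal I = (1-|w|^2) |\partial P|^2/P$. Then, $\frac 1\pi \int_\D \mathcal I \, dA \le \Ent \nu$ and
\begin{equation}
\label{eq:variance}
\int \frac{d\nu(\zeta)}{|\zeta-w|^2} \le \mathcal I(w) + \int \frac{(1-|w|^2)^2}{|\zeta-w|^4} \, d\nu(\zeta), \qquad w \in \D.
\end{equation}
\end{lemma}

\begin{proof}
Green's formula for $P \log P$ gives $\Ent \nu = \frac 1\pi \int_\D \frac{|\partial P|^2}{P} \log \frac{1}{|w|^2} \, dA$, which proves the first statement. For the second, let $E$ denote the expectation with respect to the probability measure $\frac{1-|w|^2}{P(w)|\zeta-w|^2} \, d\nu(\zeta)$, and consider the unimodular function $X = \frac{1 - \overline w \zeta}{\zeta - w}$. Since
\begin{equation}
\label{eq:dP}
\partial P(w) = \int \frac{\zeta \, d\nu(\zeta)}{(\zeta-w)^2},
\end{equation}
we have $EX = (1-|w|^2) \partial P/P$. The variance $1 - |EX|^2$ is at most $E|X + \overline w|^2$, and $X + \overline w = \frac{1-|w|^2}{\zeta - w}$. Multiplying by $P/(1-|w|^2)$ gives (\ref{eq:variance}).
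\end{proof}

\section{Two-sided estimates}

\subsection{Three logarithmic kernels}

Let $\Gamma$ be any Jordan curve which separates $0$ from $\infty$. After a dilation and a rotation, we may assume that $\phi_-(w) \sim w$ at infinity. We write $\phi_0$ for the identity map.

By the Schoenflies theorem, the set $\{(z,w) \in \overline{\Omega_+} \times \overline{\Omega_-} : z \ne w\}$ is simply connected. Therefore, it carries a continuous branch of $\log(1 - z/w)$ which vanishes when $z = 0$ or $w = \infty$. Using this branch, and the corresponding one for the unit circle, we define
$$
L_\iota(\zeta,\eta) = -\log \biggl ( 1 - \frac{\phi_\iota(\zeta)}{\phi_\iota(\eta)} \biggr ), \qquad \iota \in \{+,-,0\},
$$
for distinct $\zeta, \eta \in \Gamma$. The kernels $L_\pm$ are Hermitian. Cut $\Gamma$ at a base point, order the remaining points counterclockwise, and let $\ell_\iota$ be a continuous branch of $\log \phi_\iota$ on the cut curve. We set $\sgn(\zeta,\eta) = 1$ if $\zeta$ comes after $\eta$, and $-1$ otherwise.

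\begin{lemma}
\label{lem:order}
$L_\iota(\zeta,\eta) - L_\iota(\eta,\zeta) = i\pi \sgn(\zeta,\eta) - \ell_\iota(\zeta) + \ell_\iota(\eta)$.
\end{lemma}

\begin{proof}
For the unit circle, this follows from $\arg(1 - e^{ix}) = (x - \pi)/2$, $0 < x < 2\pi$. This settles $\iota = \pm$. For $\iota = 0$, the two sides have the same exponential, so they differ by an element of $2\pi i \mathbb Z$. The curve $\Gamma$ is the image of the circle under an orientation-preserving homeomorphism of the plane which fixes $0$, and any such map is isotopic to the identity relative to $0$. Along the isotopy, the difference varies continuously, so it is zero.
\end{proof}

Call a probability measure $\nu$ on $\Gamma$ {\em regular} if for some $\delta > 0$, each $(\phi_\iota)_*\nu$ gives mass $\mathcal O(r^\delta)$ to disks of radius $r$. The three logarithmic potentials are then continuous. We attach to $\nu$ the following vectors in $L^2(\C, dA/\pi)$:
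\begin{align*}
e_+^\nu & = \chi_{\Omega_+} \cdot \partial_w \int \log \bigl ( 1 - \phi_+(w)/\phi_+(\zeta) \bigr ) d\nu(\zeta), \\
f^\nu & = \chi_{\Omega_-} \cdot \partial_w \int \log \bigl ( 1 - \phi_-(\zeta)/\phi_-(w) \bigr ) d\nu(\zeta), \\
e_0^\nu & = \partial_w \int \log |w - \zeta|^2 \, d(\nu - \omega_-)(\zeta), \qquad \qquad e_-^\nu = e_0^\nu - f^\nu.
\end{align*}
The notation $\langle x, y \rangle \sim G$ will mean that for regular $\nu$ and $\nu'$, the identity
$$
\langle x^{\nu'}, y^{\nu} \rangle = \iint G(\zeta,\eta) \, d\nu(\zeta) d\nu'(\eta)
$$
holds whenever $\Gamma$ is smooth or the two supports are disjoint, and that it always holds for the real parts.

Let $\lambda(w) = \log(w/\phi_-(w))$ on $\overline{\Omega_-}$, with $\lambda(\infty) = 0$, and $M(\zeta,\eta) = L_0(\zeta,\eta) - \lambda(\eta)$. On the curve, $\lambda = \ell_0 - \ell_-$ up to an imaginary constant. By Lemma \ref{lem:order},
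\begin{equation}
\label{eq:M}
\re M = -\log|\zeta - \eta|, \qquad M - M^t = L_- - L_-^t.
\end{equation}

\begin{lemma}
\label{lem:gram}
We have:
\begin{align*}
\langle e_+, e_+ \rangle & \sim L_+, & \langle e_-, e_- \rangle & \sim L_-, & \langle e_0, e_0 \rangle & \sim M + \overline M, \\
\langle e_-, e_+ \rangle & \sim L_0, & \langle e_0, e_+ \rangle & \sim L_0, & \langle e_-, e_0 \rangle & \sim M.
\end{align*}
\end{lemma}

\begin{proof}
The potential $\int \log|w - \zeta| \, d\omega_-(\zeta)$ is equal to $\log|\phi_-|$ on $\Omega_-$ and vanishes elsewhere. Therefore, the formula for $\langle e_0, e_0 \rangle$ is the usual expression of the mutual energy of two measures of total mass zero as a Dirichlet integral.

Suppose $g$ is holomorphic on $\Omega_+$, with $g' \in L^2$ and $g(0) = 0$. Expanding $g \circ \phi_+^{-1}$ in a power series, we find that
$$
\langle g', e_+^\nu \rangle = - \lim_{r \to 1^-} \int g \circ \phi_+^{-1} \bigl (r \phi_+(\zeta) \bigr ) \, d\nu(\zeta).
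$$
In the same way, $f^\nu$ reproduces functions on $\Omega_-$ which vanish at infinity. We apply this to the primitives of $e_+^{\nu'}$, $f^{\nu'}$ and $e_0^{\nu'}$. For the last vector, they are
$$
\int \log(1 - w/\eta) \, d\nu'(\eta) \ \text{ on } \Omega_+, \qquad \int \log(1 - \eta/w) \, d\nu'(\eta) + \lambda(w) \ \text{ on } \Omega_-.
$$
The real parts of all these primitives are continuous up to $\Gamma$. The imaginary parts are continuous away from the support of $\nu'$. If $\Gamma$ is smooth, they are continuous everywhere by bounded convergence. We obtain
$$
\langle e_+, e_+ \rangle \sim L_+, \qquad \langle e_0, e_+ \rangle \sim L_0, \qquad \langle f, f \rangle \sim L_-^t, \qquad \langle e_0, f \rangle \sim M^t.
$$
Since $f \perp e_+$, we have $\langle e_-, e_+ \rangle \sim L_0$. Since $\langle f, e_0 \rangle \sim \overline M$, we have $\langle e_-, e_0 \rangle \sim M$. Finally, $\langle e_-, e_- \rangle \sim M - M^t + L_-^t = L_-$ by (\ref{eq:M}).
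\end{proof}

\subsection{Smooth curves}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The condition on $q_\pm$ says that there are complex numbers $a$ and $b$ with $a + b = 1$, $|a|^2 = q_+$ and $|b|^2 = q_-$. By Lemma \ref{lem:gram}, the Gram kernel of $ae_+ + be_-$ is
$$
|a|^2 L_+ + |b|^2 L_- + \overline a b \, L_0 + a \overline b \, L_0^* \, = \, L_+ + H,
$$
where
$$
H = |b|^2 H_- + \overline a b \, H_0 + a \overline b \, H_0^*, \qquad H_\iota = L_\iota - L_+.
$$
By Lemma \ref{lem:order},
\begin{equation}
\label{eq:antisym}
H_\iota(\zeta,\eta) - H_\iota(\eta,\zeta) = u_\iota(\zeta) - u_\iota(\eta),
\end{equation}
where $u_\iota = \ell_+ - \ell_\iota$ extends continuously over the base point. As the maps $\phi_\pm$ are smooth diffeomorphisms on $\Gamma$, the function $e^{-H_\iota}$ extends continuously to the diagonal, with the non-zero value $d\ell_\iota/d\ell_+$. Hence, $H_\iota$ has limits on the diagonal from both sides, which agree by (\ref{eq:antisym}). It follows that $H$ is continuous. Moreover,
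$$
\im H = \frac{|b|^2}{2} \im (H_- - H_-^t) + \im \bigl [ \overline a b \, (H_0 - H_0^t) \bigr ]
$$
is a coboundary.

On the diagonal, $H_- = \log(h_+/h_-)$ and $H_0 = \log h_+ - i\vartheta$, where $\vartheta$ is a real function which depends only on $\Gamma$. We identify $\Gamma$ with the circle by means of $\phi_+$, so that $dm = h_+ d\sigma$. Since $1 - |b|^2 - 2\re \overline a b = |a|^2$ and $\im \overline a b = \im b$, Lemma \ref{lem:continuous} gives
$$
\int_\Gamma h_+^{\,q_+} \, h_-^{\,q_-} \, e^{-2\vartheta \im b} \, d\sigma \le 1.
$$
We average this with the same inequality for $(\overline a, \overline b)$. Since $\cosh \ge 1$, we arrive at (\ref{eq:moments}).

To see that the condition is necessary, consider the circle $|\zeta - \varepsilon| = 1$. Here, $h_- = |\zeta|$ and $h_+ = (1-\varepsilon^2)/|\zeta|$, so the integral in (\ref{eq:moments}) is
$$
(1-\varepsilon^2)^{q_+} \int_{\T} |1 + \varepsilon z|^{q_- - q_+ - 1} dm = 1 + \biggl ( \frac{(1 + q_+ - q_-)^2}{4} - q_+ \biggr ) \varepsilon^2 + \mathcal O(\varepsilon^4).
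$$
This forces $(1 - \sqrt{q_+})^2 \le q_- \le (1 + \sqrt{q_+})^2$.
\end{proof}

\subsection{Dimensions of measures}

We return to general Jordan curves. For a regular measure $\nu$, let
$$
\mathcal E_\iota(\nu) = \iint \log \frac{1}{|\phi_\iota(\zeta) - \phi_\iota(\eta)|} \, d\nu(\zeta) d\nu(\eta).
$$

\begin{lemma}
\label{lem:packing}
Fix $s > 0$ and real numbers $a, b$ with $a + b \ne 0$. Set
$$
\tau = (a+b)^2 s, \qquad \kappa = \frac{(a+b)^2 s^2 - (a-b)^2}{2}.
$$
If $\nu_1, \dots, \nu_n$ are regular measures supported on disjoint closed arcs of $\Gamma$, then
$$
\sum_{j=1}^n \exp \biggl ( - \frac{a^2 \mathcal E_+(\nu_j) + b^2 \mathcal E_-(\nu_j) + \kappa \, \mathcal E_0(\nu_j)}{\tau} \biggr ) \le C(\Gamma, a, b, s).
$$
\end{lemma}

\begin{proof}
Choose the base point outside the arcs. Let $t = (a+b)(1-s)/2$ and $\xi = ae_+ + be_- - te_0$. By Lemma \ref{lem:gram},
$$
\langle \xi, \xi \rangle \sim G := a^2 L_+ + b^2 L_- + a(b-t)(L_0 + L_0^*) - bt(M + M^*) + t^2 (M + \overline M).
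$$
By Lemma \ref{lem:order} and (\ref{eq:M}), up to coboundaries, the imaginary parts of $L_\pm$ are $\frac\pi2 \sgn$, while those of $L_0 + L_0^*$ and $M + M^*$ are $\pi \sgn$. Thus, up to a coboundary,
$$
\im G = (a+b)(a+b-2t) \cdot \frac \pi 2 \sgn = \tau \cdot \frac \pi 2 \sgn.
$$
Since $\sgn$ is constant on the product of two disjoint arcs, the Gram matrix of the vectors $\xi^{\nu_j}/\sqrt\tau$ satisfies the hypotheses of Lemma \ref{lem:discrete}. To compute its diagonal, note that $\re L_0 = -\log|\zeta - \eta| + \log|\eta|$ and $2(t-a)(t-b) = \kappa$. Hence,
$$
\|\xi^{\nu_j}\|^2 = a^2 \mathcal E_+(\nu_j) + b^2 \mathcal E_-(\nu_j) + \kappa \, \mathcal E_0(\nu_j) + 2a(b-t) \int \log|\zeta| \, d\nu_j.
$$
The last term is bounded, as $0 \notin \Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We may assume that $d \ne 1$. Pick $0 < s_\pm < d_\pm$ and a number $s$ strictly between $d$ and $1$. Recall that the dimension of a measure is the essential infimum of its lower local dimension. After restricting $\nu$ to a compact set of positive measure, we may therefore suppose that $(\phi_\pm)_*\nu$ give mass $\mathcal O(r^{s_\pm})$ to disks of radius $r$, and that:
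\begin{itemize}
\item if $d > 1$, then $\nu$ gives mass $\mathcal O(r^s)$ to disks of radius $r$;
\item if $d < 1$, then the support of $\nu$ has Hausdorff dimension less than $s$.
\end{itemize}
For an arc $I_j$ of mass $m_j > 0$, let $\nu_j = \nu|_{I_j}/m_j$. This measure is regular. (In the second case, we use that $\phi_+$ is H\"older continuous on a quasicircle.) Integrating the bound $\min(1, Cr^{s_\pm}/m_j)$ against $dr/r$, we get
$$
\mathcal E_\pm(\nu_j) \le \frac{1}{s_\pm} \log \frac{1}{m_j} + C.
$$
Fix real numbers $a, b$ with $ab(s-1) > 0$ and $a + b \ne 0$. Then, $\kappa$ has the same sign as $s - 1$. We claim that there are finite families of disjoint closed arcs, with $\sum m_j \ge \nu(\Gamma)/2$ and $\max m_j$ arbitrarily small, for which
\begin{equation}
\label{eq:energy}
\kappa \, \mathcal E_0(\nu_j) \le \frac \kappa s \log \frac 1{m_j} + C.
\end{equation}

If $d > 1$, then (\ref{eq:energy}) holds for every arc by the argument above. As $\nu$ has no atoms, we can take $n$ disjoint arcs of mass $\nu(\Gamma)/2n$.

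If $d < 1$, we use that any small subset of a quasicircle lies in an arc of comparable diameter. We can thus cover the support of $\nu$ by finitely many closed arcs with $\sum (\diam I_j)^s < \varepsilon$. Since $s < 1$, merging arcs which intersect does not increase this sum, so we may assume that the arcs are disjoint. Discarding those with $m_j < (\diam I_j)^s$ costs at most $\varepsilon$ in mass. For the others, $\mathcal E_0(\nu_j) \ge \frac 1s \log \frac 1{m_j}$, which proves the claim.

Lemma \ref{lem:packing} now shows that $\sum m_j^{\,x} \le C$, where $x = \frac 1\tau \bigl ( \frac{a^2}{s_+} + \frac{b^2}{s_-} + \frac \kappa s \bigr )$. This is only possible if $x \ge 1$, that is,
$$
2 \Bigl ( s - \frac 1s \Bigr ) ab \, \le \, \Bigl ( \frac{2}{s_+} - s - \frac 1s \Bigr ) a^2 + \Bigl ( \frac{2}{s_-} - s - \frac 1s \Bigr ) b^2.
$$
The left side is positive, and by continuity, the ratio $|a/b|$ is arbitrary. Hence, $(s - 1/s)^2$ is at most the product of the two coefficients on the right. This simplifies to
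$$
\frac 12 \Bigl ( s + \frac 1s \Bigr ) \le \frac{1 + s_+s_-}{s_+ + s_-}.
$$
Applying the increasing function $y \mapsto \frac{y-1}{y+1}$ to both sides gives (\ref{eq:dim}) for $(s, s_+, s_-)$. It remains to let $s \to d$ and $s_\pm \to d_\pm$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sqrt}]
If the set has dimension greater than $s > 1$, then by Frostman's lemma, it carries a measure which gives mass at most $r^s$ to disks of radius $r$. For this measure, $d \ge s$. Since $\phi_\pm$ are quasisymmetric on $\Gamma$, we also have $d_\pm \ge s/\alpha$. By Theorem \ref{thm:dim}, $s \le \alpha/s$.
\end{proof}

\section{The Feynman-Kac bound}

In this section, we prove Theorem \ref{thm:FK}. Replacing $F(z)$ with $F(Rz)/R$ moves the circle $|z| = R$ to the unit circle and preserves the values of $F'$ and $A_V$. In the first two subsections, we therefore integrate over $\T$ and assume that $\mu \ne 0$ has compact support in $\D$.

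\subsection{An exponential estimate}

Let $\mathcal D$ be the space of holomorphic functions on the exterior disk which vanish at infinity, with the norm $\|g\|^2 = \frac 1\pi \int |g'|^2 dA$. For $\zeta \in \T$, set
$$
\Phi_\zeta(z) = \Phi(z,\zeta) = \log \frac{F(z) - F(\zeta)}{z - \zeta}, \qquad \Phi_\zeta(\infty) = 0.
$$
On $\T \times \T$, the kernel $\Phi$ is smooth and symmetric, with $\Phi(\zeta,\zeta) = \log F'(\zeta)$. We need a version of the classical area theorem:

\begin{lemma}
\label{lem:area}
$\displaystyle \|\Phi_\zeta\|^2 \le \frac 1\pi \int_\D \frac{|\mu(z)|^2}{1-|\mu(z)|^2} \cdot \frac{dA(z)}{|z - \zeta|^2}$.
\end{lemma}

\begin{proof}
The difference quotient is continuous and non-zero on the sphere, so $\Phi_\zeta$ is a single-valued $W^{1,2}$ function there. Its Jacobian has integral zero, which means that $\pi \|\Phi_\zeta\|^2 = \int_\D ( |\overline\partial \Phi_\zeta|^2 - |\partial \Phi_\zeta|^2 ) \, dA$. By the Beltrami equation, $\overline\partial \Phi_\zeta = \mu \bigl ( \partial \Phi_\zeta + \frac{1}{z - \zeta} \bigr )$. The lemma now follows from the elementary inequality
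$|\mu|^2 |x+y|^2 - |x|^2 \le \frac{|\mu|^2}{1-|\mu|^2} |y|^2$.
\end{proof}

The reproducing kernel of $\mathcal D$ is $g_\zeta(z) = -\log(1 - \zeta/z)$. Let $b = p/2$. The vectors $g_\zeta - b\Phi_\zeta$, integrated against smooth functions of $\zeta$, have the Gram kernel
$$
L(\zeta,\eta) - 2\re \bigl [ b \, \Phi(\zeta,\eta) \bigr ] + |b|^2 \langle \Phi_\zeta, \Phi_\eta \rangle.
$$
After adding the positive kernel $|b|^2 \overline{\langle \Phi_\zeta, \Phi_\eta \rangle}$, this takes the form $L + H$ with $H$ real. On the diagonal,
$$
H(\zeta,\zeta) = -\log |F'(\zeta)^p| + \frac{|p|^2}{2} \|\Phi_\zeta\|^2.
$$
Lemmas \ref{lem:continuous} and \ref{lem:area} give (\ref{eq:FK1}).

\subsection{Comparison with the Beurling transform}

Outside the disk, the Beurling transform is $\mathcal S\mu(z) = -\frac 1\pi \int_\D \frac{\mu(w)}{(z-w)^2} \, dA(w)$. Fix a probability measure $\nu$ on $\T$ with a smooth positive density, and set
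$$
X = \biggl ( \Ent \nu \cdot \int A_{|\mu|^2} \, d\nu \biggr )^{1/2}, \qquad
g(t) = \frac kt \int \log (F^{t\mu/k})' \, d\nu, \quad t \in \D.
$$
By the holomorphic dependence of the principal solution on the dilatation \cite[Chapter 5]{AIM}, $g$ is holomorphic, with $g(k) = \int \log F' d\nu$ and $g(0) = \int \mathcal S\mu \, d\nu$. According to (\ref{eq:FK1}) and Lemma \ref{lem:duality},
\begin{equation}
\label{eq:gbound}
|g(t)| \le \sqrt{\frac{2}{1-|t|^2}} \cdot X \le \sqrt 3 \, X, \qquad |t| \le 1/\sqrt 3.
\end{equation}
At the origin, one can do better. For $\zeta \in \T$, write
$$
\frac{1}{(\zeta-w)^2} = \frac{\overline w \zeta}{(\zeta-w)^2} + \frac{1 - \overline w \zeta}{(\zeta-w)^2}.
$$
The last term has modulus $1/|\zeta - w|$, whose integral over the disk is $4$. Using (\ref{eq:dP}), the Cauchy-Schwarz inequality and Lemma \ref{lem:fisher}, we get
$$
|g(0)| \le \biggl ( \frac 1\pi \int_\D \frac{|\mu|^2 P}{1-|w|^2} \, dA \biggr )^{1/2} \biggl ( \frac 1\pi \int_\D \mathcal I \, dA \biggr )^{1/2} + \frac{4k}{\pi} \le X + 2k.
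$$

If $k \ge 1/\sqrt 3$, then $2/(1-k^2) \le K^2$ and (\ref{eq:FK2}) follows from (\ref{eq:FK1}). Suppose that $k < 1/\sqrt 3$. We may assume that $X > 0$, as otherwise $g \equiv 0$. By (\ref{eq:gbound}) and the Schwarz-Pick lemma,
$$
|g(k)| \le \frac{x + 3k}{1 + kx} \cdot X, \qquad x = \frac{|g(0)|}{X} \le 1 + \frac{2k}{X}.
$$
As a function of $x \ge 0$, the first fraction has slope between 0 and 1, and its value at $x=1$ is at most $K$. Hence, $|g(k)| \le KX + 2k$, and Lemma \ref{lem:duality} gives (\ref{eq:FK2}).

Applied to $g - g(0)$, the Schwarz lemma also shows that $|g(k) - g(0)| \le 6kX$. In view of Lemma \ref{lem:duality}, we have proved:

\begin{lemma}
\label{lem:remainder}
Let $\mathcal R = \log F' - \mathcal S\mu$. If $\|\mu\|_\infty \le 1/2$, then for any $p \in \C$ and $R > 1$,
$$
\int_{|z|=R} |e^{p\mathcal R}| \exp \bigl ( - 9 \|\mu\|_\infty^2 |p|^2 A_{|\mu|^2} \bigr ) \, dm \le 1.
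$$
\end{lemma}

\subsection{Conditioned Brownian motion}

The potential $V$ is quadratic in $|p|$. On the circle $|z| = R$, H\"older's inequality gives
$$
\int |F'^{\,p}| \, dm \le \biggl ( \int \bigl |F'^{\, \frac{p}{1-\theta}} \bigr | \, e^{-\frac{A_V}{(1-\theta)^2}} dm \biggr )^{1-\theta} \biggl ( \int e^{\frac{A_V}{\theta(1-\theta)}} dm \biggr )^{\theta}.
$$
The first factor is bounded, which proves the first inequality in (\ref{eq:FK3}). The next lemma completes the proof of Theorem \ref{thm:FK}.

\begin{lemma}
For any bounded potential $V \ge 0$, we have $\gamma(V) \le \beta(V)$.
\end{lemma}

\begin{proof}
A computation in polar coordinates shows that for $|z| = R$ and $C > 0$,
\begin{equation}
\label{eq:strip}
\frac 1\pi \int_{1 - C(R-1) < |w| < 1} \frac{dA(w)}{|z-w|^2} \le \log(1+C).
\end{equation}
Brownian motion started at the origin and conditioned to exit at $\zeta \in \T$ has the occupation measure
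$$
\frac{1}{2\pi} \log \frac{1}{|w|} \cdot \frac{1-|w|^2}{|\zeta-w|^2} \cdot \frac{4 \, dA}{(1-|w|^2)^2} \, \ge \, \frac{dA}{\pi|\zeta-w|^2} \, \ge \, \frac{dA}{\pi|R\zeta-w|^2}.
$$
Let $Y$ be the amount of time that $B_s$ spends in the disk $\{|w| < 2-R\}$ after time $T$. By (\ref{eq:strip}),
$$
A_V(R\zeta) \le \mathbb E_0 \biggl [ \int_0^T V(B_s) \, ds \, \biggl | \, B_\infty = \zeta \biggr ] + \|V\|_\infty \bigl ( 1 + \mathbb E_0 [ Y \, | \, B_\infty = \zeta ] \bigr ).
$$
By rotational symmetry, the last expectation is just $\mathbb E_0 Y$. The disk in question has hyperbolic radius at most $T + 1$. The radial part of $B_s$ has drift $\coth r \ge 1$, so it dominates $s + \sqrt 2 \, W_s$, where $W$ is a standard Brownian motion. Thus,
$$
\mathbb E_0 Y \le \int_T^\infty \mathbb P \bigl ( s + \sqrt 2 \, W_s < T + 1 \bigr ) ds = \mathcal O(\sqrt T).
$$
Since $B_\infty$ is uniformly distributed, Jensen's inequality yields
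$$
\int_{|z|=R} e^{A_V} dm \le e^{\mathcal O(\sqrt T)} \cdot \mathbb E_0 \exp \int_0^T V(B_s) \, ds,
$$
as desired.
\end{proof}

\section{Arbitrary gardens}

The function $\beta_F$ is convex and non-negative, and vanishes at the origin. Therefore, it is non-decreasing on $[0,\infty)$, and
$$
\beta_F(1) \le \Mdim F(\T) - 1 \le \beta_F(2).
$$
The upper bound in Theorem \ref{thm:gardens} is now the case $p = 2$, $\theta = 1/2$ of (\ref{eq:FK3}). For the lower bound, we will find a Beltrami coefficient with $|\mu| \le k\chi_{\mathcal G}$ and $\beta_F(1) \ge \gamma(ck^2\chi_{\mathcal G})$.

From the disks which make up $\mathcal G$, select a maximal disjoint family, with centers $w_j$. The hyperbolic disks of radius 3 around the $w_j$ cover $\mathcal G$. The Euclidean disks $D_j$ with centers $w_j$ and radii $\rho_j = (1-|w_j|)/4$ are disjoint and lie in $\mathcal G$. For $|z| > 1$, set
$$
a_j(z) = |\mathcal S \chi_{D_j}(z)| = \frac{\rho_j^2}{|z - w_j|^2} \le 1, \qquad Q = \sum_j a_j^2, \qquad A = A_{\chi_{\mathcal G}}.
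$$
The function $Q$ may be much smaller than $A$, but a measure can only detect this at a cost in entropy:

\begin{lemma}
\label{lem:AQ}
There is an absolute constant $C_0 \ge 1$ such that for $1 < R < 2$ and any probability measure $\nu$ on the circle $|z| = R$ with a smooth positive density,
$$
\int A \, d\nu \le \Ent \nu + C_0 \int Q \, d\nu + 1.
$$
\end{lemma}

\begin{proof}
By (\ref{eq:strip}), the part of $\mathcal G$ with $|w| > 2 - R$ contributes at most 1 to $A$. On the rest of $\mathcal G$, we have $R - |w| \le 2(1-|w|)$. Rescaling Lemma \ref{lem:fisher} to the disk of radius $R$ and integrating (\ref{eq:variance}) over this part, we bound its contribution by
$$
\Ent \nu + \frac{16}{\pi} \int \! \int_{\mathcal G} \frac{(1-|w|)^2}{|z-w|^4} \, dA(w) d\nu(z).
$$
Within hyperbolic distance 3 of $w_j$, one has $1 - |w| \asymp \rho_j$ and $|z - w| \asymp |z - w_j|$. The inner integral is therefore $\mathcal O(Q(z))$.
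\end{proof}

Let $\delta = (200 \, C_0)^{-1/2}$ and $t = \delta^2k^2$. We consider Beltrami coefficients of the form
$$
\mu = \delta k \sum_j \varepsilon_j \chi_{D_j}, \qquad |\varepsilon_j| = 1.
$$
As $\|\mu\|_\infty \le \delta$ and $A_{|\mu|^2} \le tA$, the Cauchy-Schwarz inequality and Lemma \ref{lem:remainder} with $p = -1$ give
\begin{equation}
\label{eq:J}
J(R) := \int_{|z|=R} |e^{\mathcal S\mu/2}| \, e^{-5\delta^2 tA} \, dm \le \biggl ( \int_{|z|=R} |F'| \, dm \biggr )^{1/2}.
\end{equation}
Choose the phases $\varepsilon_j$ independently and uniformly at random. The Bessel function $I_0(x) = \int_{\T} |e^{xz}| \, dm$ satisfies $I_0(x) \ge 1 + x^2/4 \ge e^{x^2/5}$ on $[0,1]$, so
$$
\mathbb E \, |e^{\mathcal S\mu/2}| = \prod_j I_0 \bigl ( \sqrt t \, a_j/2 \bigr ) \ge e^{tQ/20}.
$$
By (\ref{eq:gibbs}) and Lemma \ref{lem:AQ},
\begin{align*}
\log \mathbb E \, J(R) & \ge \sup_\nu \biggl \{ \frac{t}{20} \int Q \, d\nu - \frac{t}{40 \, C_0} \int A \, d\nu - \Ent \nu \biggr \} \\
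& \ge \sup_\nu \biggl \{ \frac{t}{40 \, C_0} \int A \, d\nu - 2 \Ent \nu \biggr \} - 1
\, = \, 2 \log \int_{|z|=R} e^{ck^2 A} dm - 1,
\end{align*}
with $c = \delta^2/(80 \, C_0)$. For each $R$, we fix phases $\varepsilon_j^R$ for which $J(R) \ge \mathbb E \, J(R)$.

It remains to make a single choice which works for a sequence of radii. Changing one phase changes $\log J(R)$ by at most 1. By (\ref{eq:strip}), changing all the phases with $1 - |w_j| < R - 1$ changes it by $\mathcal O(1)$. Take radii $R_n \searrow 1$ which realize the $\limsup$ in the definition of $\gamma(ck^2\chi_{\mathcal G})$. After passing to a subsequence, the number of indices $j$ with $1 - |w_j| \ge R_{n-1} - 1$ is $o \bigl (\log \frac{1}{R_n - 1} \bigr )$. Set
$$
\varepsilon_j = \varepsilon_j^{R_n} \qquad \text{when} \quad R_n - 1 \le 1 - |w_j| < R_{n-1} - 1,
$$
and choose the remaining phases arbitrarily. For this $\mu$, (\ref{eq:J}) shows that $\beta_F(1) \ge 4\gamma(ck^2\chi_{\mathcal G})$. Since $\gamma \ge 0$, the proof of Theorem \ref{thm:gardens} is complete.

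\appendix

\section{Sharpness of the constant}
\label{sec:sharp}

Suppose that (\ref{eq:FK2}) holds for all $\mu$ with a constant $c$ in place of $1/4$. We show that $c \ge 1/4$. Fix a large integer $N$, let $n_j = N^j$ for $j \ge 1$, and define
$$
\mu_0(w) = - n_j (1-|w|^2) \, \overline w^{\, n_j} \qquad \text{when} \quad N^{-1/2} < n_j(1-|w|^2) \le N^{1/2},
$$
with $\mu_0 = 0$ elsewhere. Then, $|\mu_0| < 1$. Put $I = \int_{N^{-1/2}}^{N^{1/2}} ue^{-u} du$. Integrating in polar coordinates, we find that
$$
\mathcal S\mu_0(z) = \sum_j c_j z^{-n_j-2}, \qquad A_{|\mu_0|^2}(z) = \bigl ( I + o(1) \bigr ) \frac{T}{\log N}, \qquad |z| = R \to 1,
$$
where $0 < c_j \to I$.

Let $\mu = \epsilon\mu_0$ and $0 < \theta < 1$. On the circle $|z| = R$, each factor $|\exp(\theta \epsilon c_j z^{-n_j-2})|$ has non-negative Fourier coefficients, so the mean of the product is at least the product of the means. Together with H\"older's inequality, this gives
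$$
\prod_j I_0 \bigl ( \theta \epsilon c_j R^{-n_j-2} \bigr ) \le \int |e^{\theta \mathcal S\mu}| \, dm \le \biggl ( \int |F'| \, dm \biggr )^\theta \biggl ( \int \bigl | e^{-\frac{\theta}{1-\theta} \mathcal R} \bigr | \, dm \biggr )^{1-\theta}.
$$
By Lemma \ref{lem:remainder}, the last factor is at most $e^{C\epsilon^4 T}$ with $C = C(\theta, N)$. Hence,
$$
\frac{\theta I^2 \epsilon^2}{4 \log N} - \mathcal O(\epsilon^4) \, \le \, \beta_F(1) \, \le \, \frac{c K^2 I \epsilon^2}{\log N}.
$$
Letting $\epsilon \to 0$, we get $c \ge \theta I/4$. The right side tends to $1/4$ as $\theta \to 1$ and $N \to \infty$.

\end{document}
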